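\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{C}\mathrm{P}}
\def\Hy{\mathcal{H}}
\def\d{\mathrm{d}}
\def\n{\nabla}
\def\tr{\mathrm{tr}}
\def\Hess{\mathrm{Hess}}
\def\la{\langle}
\def\ra{\rangle}

\title[Pairs of K\"ahler-Weyl Structures]
{Local and Global Geometry of Pairs of K\"ahler-Weyl Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in real dimension at least six, when two non-homothetic K\"ahler metrics are conformal to each other. Locally there are three families: cones, Calabi metrics, and a family built from a K\"ahler manifold and a harmonic function on hyperbolic $3$-space. We then classify the compact conformal manifolds carrying two locally conformally K\"ahler structures with different Weyl connections. The third family yields compact examples with non-commuting complex structures and arbitrarily large Euler characteristic.
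\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler-Weyl structure on a conformal manifold $(M^{2n},c)$ is an orthogonal complex structure together with a Weyl connection preserving it. These are the rank $2$ Clifford-Weyl structures of Hadfield and Moroianu \cite{HM}. For $n\ge3$ the connection is closed, so they coincide with locally conformally K\"ahler (lcK) structures. A conformal class may carry several of them. Madani, Moroianu and Pilca \cite{MMP} proved that if $M$ is compact and $c$ contains two non-homothetic K\"ahler metrics, then the complex structures commute, and for $n\ge 3$ the metrics are given by Calabi's ansatz \cite{Cal} on a $2$-sphere bundle. The wider problem of describing conformal manifolds with two Weyl connections of special holonomy has been pursued in \cite{Mor}, \cite{BFM} and \cite{MP}. These works assume that $M$ is compact and that at least one connection is exact. To our knowledge, both the local problem for two K\"ahler metrics and the compact problem for two non-exact lcK structures have remained open.

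We solve both problems for $n\ge3$. By a \emph{pair} on a connected manifold we mean a K\"ahler structure $(g,I)$, a non-constant function $\sigma>0$ and a complex structure $J$ such that $(\sigma^{-2}g,J)$ is K\"ahler. All data are smooth. There are three models.

\smallskip
\emph{Cones.} Here $g=\d r^2+r^2g_S$ has parallel orthogonal complex structures $I$ and $J'$. We put $\sigma=r^2$ and $J=\rho J'\rho$, where $\rho$ is the orthogonal reflection reversing $\partial_r$.

\smallskip
\emph{Calabi pairs.} Let $(N,g_N,\omega_N)$ be K\"ahler of complex dimension $n-1$, let $V>0$ be a function of $y>0$, and let $\alpha$ be a connection form on a local circle bundle over $N$. We put
\begin{equation}\label{eq:calabi}
g=V\d y^2+y^2(V^{-1}\alpha^2+g_N),\qquad \d\alpha=2\omega_N,\qquad \sigma=y^2 .
\end{equation}
The $(1,0)$-forms of $I$ are spanned by those of $N$ and $V\d y/y+i\alpha$. Replacing $y$ by $1/y$ in $\d y/y$ gives $J$.

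\smallskip
\emph{Hyperbolic pairs.} Let $\Hy=\{(x,y)\in\C\times\R: y>0\}$ with the metric $h=y^{-2}(|\d x|^2+\d y^2)$, let $V>0$ be harmonic on an open subset of $\Hy$, and let $N$ be K\"ahler of complex dimension $n-2$. On a local circle bundle over $\Hy\times N$ we put
\begin{equation}\label{eq:hyp}
g=y^2(Vh+V^{-1}\alpha^2+g_N),\qquad \d\alpha=*_h\d V+2\omega_N,\qquad \sigma=|x|^2+y^2 .
\end{equation}
The $(1,0)$-forms of $I$ are spanned by those of $N$, $\d x$ and $V\d y/y+i\alpha$. The same rule in the half-space coordinates $(\bar x/\sigma,y/\sigma)$ gives $J$.

\begin{theorem}\label{thm:local}
Each of the three models is a pair. Conversely, consider a pair in real dimension $2n\ge6$. After multiplying $\sigma$ by a constant and possibly replacing $J$ by $-J$, it is locally isomorphic to a model near every point outside a closed union of disjoint submanifolds of codimension at least $2$. The family can be taken to be the same at all these points.
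\end{theorem}

When $N$ is a point, \eqref{eq:hyp} is LeBrun's hyperbolic ansatz \cite{LB1}, and each single K\"ahler metric in \eqref{eq:hyp} is a case of the ansatz of Pedersen and Poon \cite{PP}.

Call $P\subset\Hy$ \emph{admissible} if it consists of a finite number $k\ge0$ of orbits of an isometry $(x,y)\mapsto(\lambda x,|\lambda|y)$, where $\lambda\in\C^*$ and $|\lambda|\ne1$. Let $r_p$ be the hyperbolic distance to $p$, and set
\begin{equation}\label{eq:V}
V=1+\sum_{p\in P}G_p,\qquad G_p=(e^{2r_p}-1)^{-1}.
\end{equation}
Take $N=\CP^{n-2}$ with holomorphic sectional curvature $4$. We write $M_P$ for the completion, with respect to $g/\sigma$, of the circle bundle over $(\Hy\setminus P)\times N$ with the data \eqref{eq:hyp}.

\begin{theorem}\label{thm:compact}
Let a compact connected conformal manifold $M$ of dimension $2n\ge6$ carry two K\"ahler-Weyl structures with different connections. Up to the normalisations of Theorem~\ref{thm:local}, the associated pair on the universal cover $\tilde M$ is one of the following.
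\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item The lift of a Calabi pair on a $2$-sphere bundle, as in \cite{MMP}.
\item A Calabi pair on $\R_{>0}\times S$, where $(S,\alpha^2+g_N)$ is a complete Sasakian manifold and $V$ is a periodic or constant function of $\log y$.
\item A cone over a round sphere or a complete $3$-Sasakian manifold, with $J'\ne\pm I$.
\item The hyperbolic pair on $M_P$, for an admissible set $P$.
\end{enumerate}
Both connections are exact in case (i), and neither is exact in the other cases.
\end{theorem}

\begin{corollary}\label{cor}
On a compact connected conformal manifold of dimension at least $6$, at most two Weyl connections preserve an orthogonal complex structure. If there are two, their Lee classes are opposite.
\end{corollary}

The metrics in (iii) are conformal to Vaisman metrics, and lcK metrics of the form (ii) appear in \cite{MMO}. Case (iv) occurs for every $P$:

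\begin{proposition}\label{prop:examples}
For every $n\ge3$ and every admissible $P$, the space $M_P$ is a smooth manifold to which the hyperbolic pair extends. It has a compact quotient of Euler characteristic $k(n-1)$ carrying two lcK structures in one conformal class, whose complex structures commute only on a nowhere dense set.
\end{proposition}

The four-dimensional prototypes of these quotients are due to LeBrun \cite{LB2}. We make no claim about the classification in dimension $4$, where there are further examples \cite{ACG,FP}.

Our starting point is the mechanism used in \cite{HM}. There, the integrability condition of a Weyl-parallel structure is an equation for $F\wedge\Omega$, with $F$ the Faraday form. Lefschetz operators then force $F=0$, outside a few low-dimensional cases which all carry examples. We apply this to the difference of two connections. The part of $F$ is played by the difference $B$ of their Schouten tensors, and that of $\Omega$ by the metric pairing between eigenspaces of $I$ and of $J$. When these pairings have large rank we get $B=0$, which gives the cones. The low rank exceptions are the other two families.

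Section~\ref{sec:prelim} contains the basic identities and the Lefschetz argument, and ends with the simple case of commuting structures. Section~\ref{sec:types} separates the three types, and Section~\ref{sec:local} proves Theorem~\ref{thm:local}. Theorem~\ref{thm:compact} and Corollary~\ref{cor} are proved in Section~\ref{sec:compact}, and Proposition~\ref{prop:examples} in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge3$. The Faraday form of a K\"ahler-Weyl structure has zero wedge product with the fundamental form, and therefore vanishes \cite[Section 2]{HM}. Two such structures with different connections thus define a pair on the universal cover, with $g$ and $\sigma$ unique up to constant factors.

Fix a pair. We use $g=\la\cdot,\cdot\ra$ to identify vectors with one-forms and bilinear forms with endomorphisms, so that $(X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X$. Let $\n$ be the Levi-Civita connection of $g$ and $R_{X,Y}=[\n_X,\n_Y]-\n_{[X,Y]}$. We set
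\begin{gather*}
\theta:=-\d\log\sigma,\qquad B:=\n\theta-\theta\otimes\theta+\tfrac12|\theta|^2g,\qquad v:=\tfrac14\sigma|\theta|^2,\\
\eta:=I-J,\qquad K:=\tfrac14\eta\,\n\sigma=-\tfrac14\sigma\,\eta\theta .
\end{gather*}
The tensor $B$ is symmetric. The Levi-Civita connection of $\hat g:=\sigma^{-2}g$ is $\n_X+\theta(X)+\theta\wedge X$. It preserves $J$, so
\begin{equation}\label{eq:nJ}
\n_XJ=J\theta\wedge X+\theta\wedge JX,
\end{equation}
and its curvature is
\begin{equation}\label{eq:curv}
\hat R_{X,Y}=R_{X,Y}+BX\wedge Y+X\wedge BY .
\end{equation}
The definition of $B$ gives
\begin{gather}
\Hess\,\sigma=2vg-\sigma B,\qquad \d v=\tfrac12\sigma B\theta,\label{eq:hess}\\
\begin{split}
R_{X,Y}\theta={}&(\n_XB)Y-(\n_YB)X+\theta(Y)BX-\theta(X)BY\\
&+B(\theta,Y)X-B(\theta,X)Y .
\end{split}\label{eq:Rtheta}
\end{gather}

On $U:=\{\theta\ne0\}$, let $\rho$ be the orthogonal reflection reversing $\theta$, and put
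\[
J':=\rho J\rho=J-2|\theta|^{-2}\,\theta\wedge J\theta .
\]
Since $\rho\n_X\rho=-2|\theta|^{-2}\theta\wedge\n_X\theta$, conjugation by $\rho$ turns the connection $\n_X+\theta\wedge X$ into $\n_X-2|\theta|^{-2}\theta\wedge BX$. Hence \eqref{eq:nJ} is equivalent on $U$ to
\begin{equation}\label{eq:nJ'}
\n_XJ'=2|\theta|^{-2}[\theta\wedge BX,J'] .
\end{equation}
By \eqref{eq:nJ} we also have $(\n_XJ)\theta=\frac12|\theta|^2(J+J')X$, which yields
\begin{equation}\label{eq:nK}
\n K=\tfrac12v(I+J')-\tfrac14\sigma\,\eta B .
\end{equation}
At a zero of $\theta$ this formula holds with the first term omitted.

At each point, let $T_\pm:=\ker(I\mp J)$ and let $T_0$ be the orthogonal complement of $T_+\oplus T_-$. These spaces are invariant under $I$ and $J$. The skew-symmetric maps $I+J$ and $I-J$ anticommute and are invertible on $T_0$, so $\dim T_0=4m$ for some $m$. Writing $\dim T_\pm=2n_\pm$, we have $n=n_++n_-+2m$.

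\begin{lemma}\label{lem:lefschetz}
If $n-n_\pm\ge2$, then $JB\mp BI$ vanishes on $T_\pm$. If $n-n_\pm\ge3$, then $JB\mp BI=0$.
\end{lemma}

\begin{proof}
Let $T^{1,0}$ be the $i$-eigenspace of $I$ and $Q_\pm$ the $(\pm i)$-eigenspace of $J$. For $X,Y\in T^{1,0}$ we have $R_{X,Y}=0$, while $\hat R_{X,Y}$ preserves the isotropic space $Q_\pm$. By \eqref{eq:curv},
\[
\la(BX\wedge Y+X\wedge BY)Z,W\ra=0\qquad\text{for all }Z,W\in Q_\pm .
\]
View the restrictions of $B$ and $g$ to $T^{1,0}\times Q_\pm$ as two-forms $F$ and $\Omega$ on the abstract direct sum $T^{1,0}\oplus Q_\pm$. The last equation says that
\[
F\wedge\Omega=0 .
\]
Since $Q_\pm^\perp=Q_\pm$, the kernel of $\Omega$ meets the first summand in $T^{1,0}\cap Q_\pm$, the $(1,0)$-part of $T_\pm$. So $\Omega$ has rank $2(n-n_\pm)$. If this is at least $4$ and $X\in\ker\Omega$, then $(X\lrcorner F)\wedge\Omega=0$ gives $X\lrcorner F=0$. If it is at least $6$, then $F$ descends to a symplectic space on which the Lefschetz operator is injective on two-forms, so $F=0$. Finally, for $X\in T^{1,0}$ the condition $X\lrcorner F=0$ means that $BX\in Q_\pm$, that is, $JBX=\pm BIX$.
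\end{proof}

We shall mostly meet the relation
\begin{equation}\label{eq:JB}
JB=-BI .
\end{equation}
Together with its transpose $BJ=-IB$, it shows that $B$ anticommutes with $I+J$ and that $\eta B=B\eta=IB+BI$. In particular $\eta B$ is skew-symmetric. By \eqref{eq:nK}, \emph{the field $K$ is Killing on any open set where \eqref{eq:JB} holds}.

We close this section with the simplest case: \emph{if $I$ and $J$ commute on a connected open subset of $U$, then $J'=\pm I$ there.} Indeed, $T_0=0$, and $\n_XJ$ commutes with $I$ and anticommutes with $J$, so it exchanges $T_+$ and $T_-$. Writing $\theta=\theta_++\theta_-$, equation \eqref{eq:nJ} gives
\[
J\theta_\pm\wedge X+\theta_\pm\wedge JX=0\qquad\text{for all }X\in T_\pm .
\]
If $n_\pm\ge2$, we may take $X\neq0$ orthogonal to $\theta_\pm$ and $J\theta_\pm$, and we find $\theta_\pm=0$. As $n\ge3$ and $\theta\ne0$, one of $T_\pm$ is the plane spanned by $\theta$ and $J\theta$. The claim follows, because $J'$ is obtained by reversing $J$ on this plane.

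\section{The three types of pairs}\label{sec:types}

\begin{proposition}\label{prop:types}
The set $U$ is connected and dense. After possibly replacing $J$ by $-J$, equation \eqref{eq:JB} holds everywhere, $K$ is a non-zero Killing field, and one of the following holds on $U$:
\begin{enumerate}[label=(\alph*)]
\item $J'=I$;
\item $J'=I(1-2\Pi)$, where $\Pi$ is the orthogonal projection onto an $I$-invariant subbundle $L$ of real rank $2$;
\item $B=0$ and $J'\ne\pm I$.
\end{enumerate}
\end{proposition}

The proof occupies this section. Consider first a connected open set $W\subset U$ on which $B\ne0$ and $n_\pm$ are constant. By Lemma~\ref{lem:lefschetz}, the numbers $n-n_\pm$ cannot both exceed $2$. Changing the sign of $J$ if needed, we have $n_-+2m\le2$. If $m=0$, the structures commute and $J'=\pm I$. Otherwise
\begin{equation}\label{eq:lowrank}
m=1,\qquad n_-=0 .
\end{equation}
At any point satisfying \eqref{eq:lowrank}, Lemma~\ref{lem:lefschetz} gives \eqref{eq:JB}, as well as $JB=BI$ on $T_+$. Moreover $B$ anticommutes with the invertible map $I+J$. Thus
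\begin{equation}\label{eq:BT}
BT_+=0,\qquad \tr B=0 .
\end{equation}

We claim that $\theta\in T_0$ on $W$ in this case. Write $B=\eta A$ with $A$ an endomorphism of $T_0$. Then $A$ is non-zero, skew-symmetric, and commutes with $I$ and $J$. Let $X,Y\in T_0$ and let $Z,Z'$ be local sections of $T_+$. We compute $\la R_{X,Y}\theta,Z\ra$ in two ways.

Since $R$ commutes with $I$ and $\hat R$ with $J$, we have $[R,\eta]=[\hat R-R,J]$. Applying this to vectors of $T_+$, and using \eqref{eq:curv} and $J\eta=-\eta I$, we find
\[
\eta R_{X,Y}Z=0,\qquad
\eta R_{X,Z}Z'=\eta\big(\la Z,Z'\ra IAX-\la IZ,Z'\ra AX\big).
\]
So $R_{X,Y}Z\in T_+$. As $IA$ is symmetric, the first Bianchi identity gives
\[
\la R_{X,Y}Z,Z'\ra=\la R_{Y,Z}Z',X\ra-\la R_{X,Z}Z',Y\ra=2\la AX,Y\ra\la IZ,Z'\ra .
\]
Therefore $R_{X,Y}Z=2\la AX,Y\ra IZ$, and
\begin{equation}\label{eq:first}
\la R_{X,Y}\theta,Z\ra=2\la AX,Y\ra\la I\theta,Z\ra .
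\end{equation}
On the other hand, differentiating $\eta Z=0$ gives
\[
\eta\n_XZ=(\n_XJ)Z=\la I\theta,Z\ra X+\theta(Z)JX,
\]
and differentiating $BZ=0$ then gives
\[
\la(\n_XB)Y,Z\ra=-\la Y,A\eta\n_XZ\ra=\la I\theta,Z\ra\la AY,X\ra+\theta(Z)\la AY,JX\ra .
\]
The last term is symmetric in $X$ and $Y$, so \eqref{eq:Rtheta} yields
\begin{equation}\label{eq:second}
\la R_{X,Y}\theta,Z\ra=-2\la AX,Y\ra\la I\theta,Z\ra .
\end{equation}
Comparing \eqref{eq:first} and \eqref{eq:second} proves the claim.

Orthogonal complex structures of opposite orientations on $\R^4$ commute. They agree on one complex line and are opposite on its complement. Thus $I$ and $J$ induce the same orientation on $T_0$. By the claim, $J'$ equals $I$ on $T_+$ and induces the opposite orientation on $T_0$. Hence (b) holds on $W$.

Now let $U_0$ be a component of $U$. The functions $\tr(IJ')$ and $\tr((IJ')^2)$ are constant on each set $W$. By \eqref{eq:nJ'} they are also locally constant on the interior of $\{B=0\}$. These sets have dense union in $U$, so both functions are constant on $U_0$. The second equals $2n$ exactly when $I$ and $J'$ commute, and the first then determines the dimensions of the eigenspaces of $IJ'$. It follows that, for a suitable sign of $J$, one of (a), (b), (c) holds on all of $U_0$. We check in each case that \eqref{eq:JB} holds and that $K\not\equiv0$ on $U_0$.

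\emph{Case (a).} Here $T_-$ is spanned by $\theta$ and $I\theta$, and $K=\frac12I\n\sigma\neq0$. By \eqref{eq:nJ'}, $\theta\wedge BX$ commutes with $I$ for every $X$. So the image of $B$ lies in $T_-$, and $BT_+=0$. Lemma~\ref{lem:lefschetz} gives \eqref{eq:JB} on $T_-$, hence everywhere.

\emph{Case (b).} Put $u:=|(1-\Pi)\theta|^2/|\theta|^2$. Where $u$ equals $0$ or $1$, the structures $I$ and $J=\rho J'\rho$ commute. By the end of Section~\ref{sec:prelim}, the set $U':=\{0<u<1\}$ is therefore dense in $U_0$. On $U'$, the space $L+\mathrm{span}(\theta,I\theta)$ has dimension $4$. The structures $I$ and $J$ agree on its complement and induce the same orientation on it. Since $J\theta=-J'\theta$, we have $\la I\theta,J\theta\ra=(1-2u)|\theta|^2$. So this space is $T_0$, condition \eqref{eq:lowrank} holds, and
\begin{equation}\label{eq:u}
(2+IJ+JI)|_{T_0}=4u,\qquad -\tr\,\eta^2=16u,\qquad K=\tfrac12I(1-\Pi)\n\sigma\neq0 .
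\end{equation}
In particular \eqref{eq:JB} and \eqref{eq:BT} hold on $U'$, and \eqref{eq:JB} extends to $U_0$.

\emph{Case (c).} Equation \eqref{eq:JB} holds for both signs of $J$. The two corresponding fields $K$ add up to $\frac12I\n\sigma$, so one of them is non-zero.

It remains to show that $U_0$ is dense in the whole manifold. Let $U^+$ be the open set $U\cup\{\mathrm{rank}\,\n\theta\ge2\}$. In $U^+$ the zeros of $\theta$ lie locally in a submanifold of codimension $2$. Thus $U_0$ is dense in the component $U_0^+$ of $U^+$ containing it, and the globally defined smooth field $K$ is Killing on $U_0^+$. Suppose a smooth path starting in $U_0^+$ leaves it for the first time at $p$. Then $\theta(p)=0$ and $\n\theta$ has rank at most $1$ at $p$. Hence $K(p)=0$, and $\n K=-\frac14\sigma\eta\n\theta$ is skew-symmetric of rank at most $1$ at $p$, so it vanishes too. Along the path up to $p$, the couple $(K,\n K)$ satisfies the linear ordinary differential equation of Killing transport. This forces $K\equiv0$ on $U_0^+$, a contradiction. So $U_0^+$ is the whole manifold, and Proposition~\ref{prop:types} is proved.

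\section{Local normal forms}\label{sec:local}

We now prove Theorem~\ref{thm:local}. In case (c), $v$ is constant by \eqref{eq:hess}, and we scale $\sigma$ so that $v=1$. Then $\Hess\,\sigma=2g$ and $r:=\sqrt\sigma$ has unit gradient, so $g$ is locally a cone with radius $r$. By \eqref{eq:nJ'}, $J'$ is parallel. Conversely, $B=0$ on a cone with $\sigma=r^2$, and the equivalence of \eqref{eq:nJ} and \eqref{eq:nJ'} shows that the first model is a pair.

In the other cases we set $V:=1/v$ on $U$. We put $z:=\sigma$ in case (a) and $z:=\sigma u$ in case (b), where $u=-\frac1{16}\tr\,\eta^2$ is smooth everywhere. In both cases
\begin{equation}\label{eq:moment}
K=\tfrac12I\n z,\qquad |K|^2=zv .
\end{equation}
This is clear in case (a). In case (b), equation \eqref{eq:nJ} gives $\n u=-\frac14(IJ-JI)\theta$. With \eqref{eq:u} we obtain
\begin{equation}\label{eq:moments}
\n z=-\tfrac12\sigma(1+IJ)\theta=-2IK,\qquad
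\sigma^2\n(z/\sigma^2)=\tfrac12\sigma(1+JI)\theta=-2JK,
\end{equation}
and \eqref{eq:moment} follows.

Next we construct the coordinate $x$ in case (b). Let $w:=\sigma-z$. Then $\n w=\Pi\n\sigma$ and $|\n w|^2=4wv$. Equations \eqref{eq:hess}, \eqref{eq:nK} and $\Hess\,z=-2I\n K$ give
\[
\Hess\,w=2v\,\Pi-\tfrac12\sigma(B+IBI).
\]
The $I$-invariant parts of $\Hess\,w$ and of $w^{-1}\d w\otimes\d w$ are thus both equal to $2v\,\Pi$. So $\log w$ is pluriharmonic on $U'$, and locally $w=|x|^2$ with $x=x_1+ix_2$ holomorphic for $I$. Moreover
\begin{equation}\label{eq:x}
\n x_1\text{ and }\n x_2\text{ are orthogonal, span }L,\text{ and have squared length }v.
\end{equation}

Such a function exists near every point of $U$. To see this, give the line bundle of $(1,0)$-forms vanishing on $L^\perp$ the Hermitian metric $V|\cdot|^2$. Over $U'$ it has the closed local sections $\d x$, of constant length. By continuity it is a holomorphic subbundle over $U$, its Chern connection is flat, and its local parallel sections are closed. Let $\xi$ be such a section, of the same length as $\d x$, and define $x$ by $\bar\partial w=x\bar\xi$. Then $\d x=\xi$ and $w=|x|^2$ on $U'$, hence on the whole domain of $\xi$.

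We now work near a point where $K\ne0$, treating (a) and (b) together. In case (a), all terms containing $\d x$ are to be omitted. Put $y:=\sqrt z$ and $\alpha:=K/|K|^2$, and let $zg_N$ and $z\omega_N$ be the components along $T_+$ of $g$ and of the K\"ahler form $\omega$ of $I$. The bundle $\mathcal V:=T_+^\perp$ is spanned by $\n x_1,\n x_2,\n y,K$. By \eqref{eq:moment} and \eqref{eq:x},
\begin{equation}\label{eq:omega}
\begin{split}
g&=V(|\d x|^2+\d y^2)+y^2(V^{-1}\alpha^2+g_N),\\
\omega&=V\d x_1\wedge\d x_2+y\,\d y\wedge\alpha+y^2\omega_N .
\end{split}
\end{equation}
We have $BT_+=0$ here, by continuity in case (b). So \eqref{eq:hess} and \eqref{eq:nK} give
\begin{equation}\label{eq:hor}
\d v(Z)=0,\qquad \n_Z\n\sigma=2vZ,\qquad \n_ZK=vIZ\qquad\text{for }Z\in T_+ .
\end{equation}
The Killing field $K$ preserves $\sigma$, hence $v$. Therefore $V$ is a function of $(x,y)$. By \eqref{eq:hor}, the form $\beta:=\d\alpha-2\omega_N$ is annihilated by $T_+$. It is also annihilated by $K$, so it only involves $\d x_1,\d x_2,\d y$. The equation $\d\omega=0$ becomes
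\[
y^2\d\omega_N=y\,\d y\wedge\beta-\d V\wedge\d x_1\wedge\d x_2 .
\]
The left side vanishes on triples of vectors in $\mathcal V=\ker\omega_N$, while the right side is a multiple of $\d x_1\wedge\d x_2\wedge\d y$. Hence both vanish. In particular $\mathcal V$ is integrable and $\omega_N$ descends to the local leaf space $N$.

For a section $X$ of $\mathcal V$ and $Z\in T_+$, we have $(\mathcal L_XI)Z=I\n_ZX-\n_{IZ}X$. By \eqref{eq:hor} this vanishes for $X=\n\sigma,I\n\sigma,K,IK$, and these fields span $\mathcal V$ on a dense set. So $I$ descends as well, and $(N,g_N,\omega_N)$ is K\"ahler.

In case (a) we have $\beta=0$ and $J=-I$ on $\mathcal V$, so we obtain the model \eqref{eq:calabi}. In case (b), we have just seen that the coefficient of $\d x_1\wedge\d x_2$ in $\beta$ is $V_y/y$. The other two coefficients are fixed by the integrability of $I$, which says that $\d(V\d y/y+i\alpha)$ has no $(0,2)$-part. The result is
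\begin{equation}\label{eq:beta}
\beta=y^{-1}(V_{x_1}\d x_2\wedge\d y+V_{x_2}\d y\wedge\d x_1+V_y\,\d x_1\wedge\d x_2)=*_h\d V .
\end{equation}
As $\beta$ is closed, $V$ is harmonic. So $g$, $I$ and $\sigma=w+z$ are as in \eqref{eq:hyp}. The structure $J$ is determined by three properties: it equals $I$ on $T_+$, it induces the same orientation as $I$ on $\mathcal V$, and $-2JK$ is the $\hat g$-gradient of $(y/\sigma)^2$, by \eqref{eq:moments}. The model $J$ has the same properties, so the two coincide.

Conversely, for the data \eqref{eq:calabi} or \eqref{eq:hyp}, the same calculation shows that $I$ is integrable and that the form \eqref{eq:omega} is closed. Repeating it in the coordinate $1/y$, or in the coordinates $(\bar x/\sigma,y/\sigma)$, shows that $(\sigma^{-2}g,J)$ is K\"ahler. In the second case we use that this change of coordinates is an orientation-preserving isometry of $h$. The points excluded above are the zeros of a non-zero Killing field, so Theorem~\ref{thm:local} is proved.

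\section{Compact manifolds}\label{sec:compact}

Let $M=\tilde M/\Gamma$ be as in Theorem~\ref{thm:compact}, and apply Proposition~\ref{prop:types} to the pair on $\tilde M$. The group $\Gamma$ preserves $I$, $J$ and the one-form $\theta$. There are characters $\chi,a:\Gamma\to\R_{>0}$ such that
\[
\gamma^*g=\chi g,\qquad\gamma^*\sigma=a\sigma,\qquad\gamma^*v=a\chi^{-1}v,\qquad\gamma^*K=a\chi^{-1}K .
\]
We shall see that $a=\chi$ in all cases.

\begin{lemma}\label{lem:period}
Suppose that at some zero of $K$ all non-zero eigenvalues of $\n K$ have the same modulus $b$. Then the flow of $K$ is complete, with minimal period $2\pi/b$, and $a=\chi$.
\end{lemma}

\begin{proof}
A non-constant integral curve of $K$ lies in $U$, and $v$ is constant along it. Up to a constant change of speed, it is thus an integral curve of the $\Gamma$-invariant field $K/v$. If it ended in finite time, its projection would leave every compact subset of $U/\Gamma$. The curve would then enter a small geodesic ball centred at a zero of $K$, and such a ball is invariant under the flow. So the flow is complete. An isometry is determined by its $1$-jet at a point, which gives the period. The fields $K$ and $\gamma^*K$ have the same period, so $a=\chi$.
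\end{proof}

\subsection*{Case (c)}
The function $v$ is a positive constant, so $a=\chi$. As $\sigma$ has no critical point, $a\ne1$. The metric $g/\sigma$ is complete and $\d\log\sigma$ is parallel for it. Hence $(\tilde M,g)$ is the cone over a complete simply connected manifold $S$. By Gallot's theorem \cite{Gal}, the cone over a complete manifold is flat or has irreducible holonomy. In the first case $S$ is a round sphere. In the second, the parallel structures $I$ and $J'\ne\pm I$ force the commutant of the holonomy to be the quaternions, so $S$ is $3$-Sasakian. This is (iii).

\subsection*{Case (a)}
Suppose first that $\theta$ has a zero. There $\n K=\frac12I\,\Hess\,\sigma$ is non-zero, with image in the rank $2$ bundle $T_-$. So each component $\Sigma$ of the zero set has normal bundle $T_-$, and $\sigma$ has a non-degenerate local extremum along it. By Lemma~\ref{lem:period}, $a=\chi$, so $g/\sigma$ is complete.

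For this metric, $|\d\sigma|$ is locally a function of $\sigma$ on $U$, so the gradient lines of $\sigma$ are unparametrised geodesics. They are tangent to $T_-$, so near $\Sigma$ they are the geodesics normal to $\Sigma$. Thus $\sigma$ is monotone along each normal geodesic until the next zero of $K$. Beyond that zero the geodesic does not minimise, because $K$ is a Jacobi field. Every point is joined to $\Sigma$ by a minimising normal geodesic, so the extremum is global. This forces $a=1$, hence $\chi=1$. Both K\"ahler metrics descend to $M$, and the theorem of \cite{MMP} quoted in the introduction gives (i).

Suppose now that $\theta$ has no zero, so that $a\ne1$. The function $\log\sigma$ has unit gradient for the complete metric $|\theta|^2g$. Its gradient flow gives $\tilde M=\R\times S$ with $S$ connected, and preserves $\alpha$ and $g_N$. So $\log v$ is a function of $\log\sigma$, whose derivative is invariant under translation by $\log a(\Gamma)$. If $s$ is the mean value of this derivative, then $a\chi^{-1}=a^s$. The form $\sigma^{ns}\alpha\wedge(\d\alpha)^{n-1}$ therefore descends to $M$. Its differential is $s$ times a volume form, so $s=0$ by Stokes' theorem. Hence $a=\chi$ and $V$ is periodic or constant, which is (ii).

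\subsection*{Case (b)}
By \eqref{eq:moment}, the zero set of $K$ is the union of $\Sigma_0:=\{z=0\}$ and $\Sigma_1:=\{\theta=0\}$. Put $M^\circ:=\tilde M\setminus\Sigma_0$ and $g^\circ:=g/z$.

\emph{The circle action.} In the model \eqref{eq:hyp}, the operator $\Delta=\mathrm{div}\,\mathrm{grad}$ of $g^\circ$ acts on functions of $(x,y)$ as $v\Delta_h$. Applied to $w/z=|x|^2/y^2$, this gives
\[
\Delta(w/z)=v(4+8w/z)\ge0\qquad\text{on }M^\circ .
\]
If $\Sigma_0$ were empty, the $\Gamma$-invariant function $w/z$ would be constant by the maximum principle, which is absurd. So $\Sigma_0\ne\emptyset$.

At a zero of $K$ we have $\n K\ne0$. Since $\eta=0$ on $\Sigma_0$, equation \eqref{eq:nK} shows that $\Sigma_0\cap\Sigma_1=\emptyset$ and that $\n K=vI(1-\Pi)$ along $\Sigma_0$. Thus $\Sigma_0$ is a complex curve tangent to $L$. Along $\Sigma_1$ we have $\n K=-\frac14\sigma\eta B=-\frac14\sigma(IB+BI)$. By continuity from $U'$, this $I$-linear map has complex rank at most $2$ and complex trace $0$. Its non-zero eigenvalues are therefore $ib$ and $-ib$ for some $b>0$, and $\Sigma_1$ has real codimension $4$.

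Lemma~\ref{lem:period} applies at every zero, so $a=\chi$. We scale $\sigma$ so that $K$ has period $2\pi$. Then $v=1$ on $\Sigma_0$ and $b=1$ on $\Sigma_1$. Both $v$ and $g^\circ$ are $\Gamma$-invariant.

\emph{The map to $\Hy$.} The local functions $x$ are unique up to constants of modulus $1$, and $U=\tilde M\setminus\Sigma_1$ is simply connected. So $x$ is defined on $U$, and it extends holomorphically to $\tilde M$. We have $\gamma^*x=\lambda(\gamma)x$ for a character $\lambda$ with $|\lambda|^2=a$. As $|x|$ cannot attain a maximum, $a\ne1$.

The map $\Psi:=(x,y):M^\circ\to\Hy$ is equivariant, and it is a Riemannian submersion from $(M^\circ\setminus\Sigma_1,vg^\circ)$ to $(\Hy,h)$. In particular it is Lipschitz for $g^\circ$ and constant on each component of $\Sigma_1$. Hence $P:=\Psi(\Sigma_1)$ is a finite union of orbits of $\lambda(\Gamma)$. For now we only know that $P$ is countable.

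We claim that every smooth curve $c:[0,1]\to\Hy\setminus P$ lifts horizontally from any point over $c(0)$. A lift defined on $[0,T)$ has finite length for $vg^\circ$, and $u=y^2/\sigma$ is bounded away from $0$ along it. If $v$ is also bounded away from $0$, the lift converges in $M^\circ\setminus\Sigma_1$ and can be continued. Otherwise it approaches $\Sigma_1$ along a sequence $t_j\to T$. The components of $\Sigma_1$ have disjoint tubular neighbourhoods of a fixed $g^\circ$-radius $\varepsilon$, and passing from radius $\varepsilon/2$ to $\varepsilon$ takes a definite $vg^\circ$-length. So the lift approaches one single component. This gives $c(T)\in P$, a contradiction.

Horizontal transport thus identifies all fibres over $\Hy\setminus P$, respecting the circle action and $g_N$. These fibres are connected. Indeed, $M^\circ$ is connected and $\Psi^{-1}(P)$ is a countable union of submanifolds of codimension at least $3$. Two points of a fibre are therefore joined by a smooth path avoiding $\Psi^{-1}(P)$. Let $c$ be its projection. For almost every $o\in\Hy$, all the geodesic segments from $c(t)$ to $o$ avoid $P$. Transport along these segments moves the path into the fibre over $o$, and transport back to $c(0)$ joins the two points inside their fibre.

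To identify the fibres, take $q\in\Sigma_0$. Near $q$, the set $\{x=x(q)\}$ is a circle-invariant hypersurface with tangent space $L^\perp$ at $q$. On it, $z$ has a minimum at $q$ with Hessian $2g$. Its small level sets are components of fibres of $\Psi$. They are spheres, which converge for $g^\circ$ to the unit sphere with the Hopf action as $z\to0$. Consequently every fibre over $\Hy\setminus P$ is a sphere with a free circle action, and its quotient is $\CP^{n-2}$ with holomorphic sectional curvature $4$.

Such a fibre $S$ has a compact neighbourhood $S\times D$, with $D\subset\Hy$ a closed ball, on which $\Psi$ is the projection. By connectedness, this neighbourhood contains the whole fibre over each point of $D\setminus P$. So it contains $\gamma S$ whenever $\lambda(\gamma)$ is close to $1$. Since $\Gamma$ acts properly discontinuously, $\lambda(\Gamma)$ is discrete. As $a\ne1$, it has an infinite cyclic subgroup of finite index, and $P$ is admissible.

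\emph{The harmonic function.} The function $V$ descends to a positive harmonic function on $\Hy\setminus P$. It is unbounded near each $p\in P$, because $v=0$ on $\Sigma_1$. A point of $M^\circ\setminus\Sigma_1$ over $p$ would bound $V$ near $p$, so $\Psi^{-1}(P)=\Sigma_1$. By B\^ocher's theorem, $V-c_pG_p$ is smooth near $p$ for some $c_p>0$. Since $G_p\sim1/(2r_p)$, we get
\[
|\d\sqrt v|^2_{g^\circ}=\tfrac14V^{-4}|\d V|_h^2\longrightarrow c_p^{-2}\qquad\text{as }r_p\to0 .
\]
But $\sqrt v=|K|_{g^\circ}$ and $b=1$, so this limit is $1$. Hence $c_p=1$. The series in \eqref{eq:V} converges, and its sum tends to $0$ as $y^2/\sigma\to0$ (see the start of Section~\ref{sec:examples}). Thus $V-1-\sum G_p$ is harmonic on $\Hy$, invariant under $\lambda(\Gamma)$, and tends to $0$ as $y^2/\sigma\to0$. It vanishes by the maximum principle.

Finally, the quotient of $M^\circ\setminus\Sigma_1$ by the circle is a $\CP^{n-2}$-bundle over the simply connected space $\Hy\setminus P$. It is flat, since $\mathcal V$ is integrable, so it is a product. A circle bundle with connection over this product is determined by its curvature, which is $*_h\d V+2\omega_N$. So $M^\circ\setminus\Sigma_1$ is the bundle used to define $M_P$. Its completion for $g/\sigma$ is $\tilde M$. This gives (iv) and proves Theorem~\ref{thm:compact}.

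\subsection*{Proof of Corollary~\ref{cor}}
As $a=\chi$, the character of $\sigma^{-2}g$ is $\chi^{-1}$, so the Lee classes are opposite. If there were three connections, all Lee classes would vanish, and any two of the structures would be in case (a). Up to signs, they would be $I$ and $J_j=I(1-2\Pi_j)$ for $j=1,2$, where $\Pi_j$ projects onto a complex line containing $\theta_j$. Since $J_1$ and $J_2$ commute and are nowhere equal, these lines are orthogonal. Where $\theta_1\ne0$, the form $\theta_2-\theta_1$ of the pair $(J_1,J_2)$ is then non-zero and lies in an eigenspace of $J_1J_2$ of complex dimension $2$. In case (a) this eigenspace has complex dimension $1$, a contradiction.

\section{Compact examples}\label{sec:examples}

It remains to prove Proposition~\ref{prop:examples}. Let $P$ be admissible, with multiplier $\lambda$. Put $z=y^2$ and $\overline\Hy=(\C\times[0,\infty))\setminus\{(0,0)\}$. For $p=(x_p,y_p)$ we have
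\[
G_p=\tfrac12\big((1-s_p)^{-1/2}-1\big),\qquad s_p=\frac{4zy_p^2}{(|x-x_p|^2+z+y_p^2)^2}.
\]
On compact subsets of $\overline\Hy\setminus P$, the function $s_p$ and each of its derivatives in $(x,z)$ are $O(\min(y_p^2,y_p^{-2}))$ for $p\in P$. So \eqref{eq:V} converges to a $\lambda$-invariant function $V=1+zV_1$, with $V_1$ smooth in $(x,z)$ up to $z=0$.

The form $*_h\d V$ has period $-2\pi$ around each point of $P$. It is therefore the curvature of a connection $\alpha_0$ on a circle bundle over $\Hy\setminus P$. By \cite{LB1}, adding one fixed point over each $p\in P$ gives a $4$-manifold $X$ on which $Vh+V^{-1}\alpha_0^2$ is a smooth metric. This statement is local near $p$, so it applies to infinite $P$, as in \cite{LB2}. Let $\alpha_S$ be the standard connection on the Hopf bundle $S^{2n-3}\to N=\CP^{n-2}$, with $\d\alpha_S=2\omega_N$. The associated bundle
\[
M^\circ:=(X\times S^{2n-3})/S^1\longrightarrow N,
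\]
for the antidiagonal action, has the smooth connection metric $Vh+V^{-1}\alpha^2+g_N$, where $\alpha=\alpha_0+\alpha_S$. Both $y^2$ and $(y/\sigma)^2$ are smooth on $X$, being conformal factors of LeBrun's K\"ahler metrics. So $g$ and $\sigma$ are smooth on $M^\circ$.

We now attach a copy of $\C^*$ along $y=0$. By \eqref{eq:beta},
\[
*_h\d V=\tfrac1{2z}(V_{x_1}\d x_2\wedge\d z+V_{x_2}\d z\wedge\d x_1)+2V_z\,\d x_1\wedge\d x_2,
\]
which is smooth in $(x,z)$ up to $z=0$. Near a boundary point we can thus trivialise the circle bundle so that $\alpha_0=\d t+\mu$, with $\mu$ smooth in $(x,z)$. This identifies $M^\circ$ locally with an open set of points $(x,\zeta)\in\C\times(\C^{n-1}\setminus\{0\})$, where $|\zeta|=y$ and $\alpha=\alpha_S+\mu$. In these coordinates
\[
g=V|\d x|^2+|\d\zeta|^2+\tfrac14V_1\,\d z^2+V^{-1}\big(2(z\alpha_S)\mu+z\mu^2-V_1(z\alpha_S)^2\big).
\]
The form $z\alpha_S$ is smooth on $\C^{n-1}$, so $g$ extends to a smooth metric across $\zeta=0$. The function $\sigma=|x|^2+|\zeta|^2$ is smooth and positive there. Changes of trivialisation have the form $\zeta\mapsto e^{i\varphi(x,z)}\zeta$ with $\varphi$ smooth, so the local extensions glue.

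We obtain a smooth manifold which maps properly onto $\overline\Hy$. The structures $I$ and $J$ are defined outside submanifolds of codimension at least $4$. They are parallel for the smooth metrics $g$ and $\sigma^{-2}g$, so they extend.

Since $\Hy\setminus P$ is simply connected, the map $(x,y)\mapsto(\lambda x,|\lambda|y)$ lifts to an automorphism of the circle bundle preserving $\alpha_0$. It induces a diffeomorphism of our manifold which preserves $I$, $J$ and $K$, and multiplies $g$ and $\sigma$ by $|\lambda|^2$. The group it generates acts freely, properly and cocompactly. In particular $g/\sigma$ is complete, so our manifold is $M_P$, and the compact quotient carries two lcK structures in one conformal class.

The complex structures commute only where $x=0$ or $y=0$. The fixed set of the circle action on the quotient consists of the elliptic curve $\C^*/\lambda^{\mathbb Z}$ and $k$ copies of $\CP^{n-2}$. The Euler characteristic is therefore $k(n-1)$, which proves Proposition~\ref{prop:examples}.

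\end{document}
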